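\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\R{\mathbb{R}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nn}[1]{[\![#1]\!]}
\newcommand{\supp}{\mathrm{supp}\,}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{The initial value problem for flat galaxies---global existence and
non-uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The flat Vlasov-Poisson system describes a razor-thin galaxy, possibly inside a
rigid halo. We prove that bounded, compactly supported, axially symmetric data
launch global weak solutions which remain bounded and compactly supported. Our
main result is that such solutions are not determined by their data. For every
$\alpha<1$, every smooth datum of this kind is a limit in $C^\alpha$ of data
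which launch uncountably many such solutions, all of which conserve the energy.
No forcing is used. The range of $\alpha$ is optimal up to the Lipschitz
endpoint. For the usual Vlasov-Poisson system, solutions of this class are known
to be unique.
\end{abstract}

\section{Introduction}

The stellar disk of a spiral galaxy is very thin compared with its diameter, and
much of the theory of such galaxies takes the thickness to be zero,
cf.\ \cite{BT}. The stars then move in a plane, but they attract each other
according to Newton's law in three dimensions. If collisions are neglected,
their density $f=f(t,x,v)\geq 0$ on phase space, $x,v\in\R^2$, obeys the flat
Vlasov-Poisson system
\be \label{vlasov}
\partial_t f+v\cdot\nabla_x f+(H-\nabla_x U)\cdot\nabla_v f=0,
\ee
\be \label{poisson}
U(t,x)=-\int_{\R^2}\frac{\rho(t,y)}{|x-y|}\,dy,\qquad
\rho(t,x)=\int_{\R^2}f(t,x,v)\,dv .
\ee
Here $H=H(x)$ is the given field of a rigid dark matter halo. The choice $H=0$
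is allowed throughout.

Steady states of this system and their stability were investigated by Rein
\cite{Re} and by Fi\v rt and Rein \cite{FR}. Fi\v rt, Rein, and Seehafer
\cite{FRS} added a halo which obeys a Vlasov equation of its own. These stability
results are conditional, because little is known about the initial value problem.
Dietz \cite{Di} obtained local classical and global weak solutions of the flat
system; see \cite{CJ} for a local theory in Sobolev spaces. The difficulty is
that $\nabla U$ is a Riesz transform of $\rho$, so that the force is no smoother
than the density. To our knowledge it has remained open whether there are global
weak solutions with bounded velocities, and whether weak solutions are unique.

For the usual Vlasov-Poisson system the first property implies the second.
Velocities stay bounded \cite{LP,Pf}, and weak solutions with compact support or
with bounded spatial density are unique by the theorems of Robert \cite{Ro} and
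Loeper \cite{Lo}; see also \cite{Mi}. Non-uniqueness occurs only outside these
classes. Iacobelli \cite{Ia} proved it in one dimension with a source term, in
the spirit of Vishik's work on the Euler equations \cite{Vi}. Huang, Wu, and Xiong
\cite{HWX} recently proved it for the unforced system in three dimensions, for
data with unbounded support in $x$ and $v$.

We show that the flat system behaves differently. In axial symmetry there are
global weak solutions with bounded velocities and bounded density. Nevertheless
uniqueness fails in this class. It fails for data which are H\"older continuous
with any given exponent less than one and smooth away from the galactic center,
and such data lie arbitrarily close to any smooth, axially symmetric state.

The proof uses infinitely many stages which accumulate at $t=0$, $x=0$. Stage $n$
consists of a \emph{stream} of fast stars and a small \emph{ring} of slow ones.
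The stream passes through the center in short pulses and kicks the stars of the
ring with a sawtooth shaped force. Orbits of such kicked systems separate
exponentially, cf.\ \cite{Ch}. Hence a very small difference between two
solutions grows into a difference between the kinetic energies of their rings.
Through its quadrupole moment the ring hands this difference on to the next
larger ring. A perturbation of a very deep stage thus has an effect of fixed
size, and in the limit the perturbation disappears while the effect remains.

Cascades of this general type were used for the Euler equations in
\cite{Cho,HQSZ}. The closest work is \cite{HWX}, where fast beams amplify the
displacement of slow packets, the packets communicate by dipole fields, and they
are selected by a fixed point argument. There the beams become arbitrarily fast,
as the uniqueness theorems require. Here all velocities are bounded, and the
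strong kicks come from focusing, by way of the inversion formula for the Radon
transform. Moreover, we have no pointwise bound on the force, let alone a modulus
of continuity. We therefore compare the solutions at each stage with a regular
reference solution, and we use velocity averaging to show that the rough part of
the force is smaller than the difference which is being amplified.

Section~\ref{secmain} contains the statements. In Section~\ref{secprel} we
introduce a softened system and prove the velocity bound. The data are defined in
Section~\ref{secdata}, and the reference solutions are studied in
Section~\ref{secref}. The rough part of the force is estimated in
Section~\ref{secsmooth}. Section~\ref{secamp} shows how a stage amplifies a
difference and passes it on, and Section~\ref{secproof} completes the proof of the
main theorem. Some standard facts on weak solutions are deferred to an appendix.

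\section{Setup and main results} \label{secmain}

For $z=(x,v)\in\R^4$ we write
\[
r:=|x|,\quad w:=x\cdot v/r,\quad L:=x\wedge v:=x_1v_2-x_2v_1,\quad
x^\perp:=(-x_2,x_1).
\]
A function of $z$ is \emph{axially symmetric} if it is invariant under
simultaneous rotations of $x$ and $v$. A vector field is \emph{radial} if it has
the form $F=e(t,r)x/r$. For such a field $L$ is constant along characteristics,
and since $e/r$ is an eigenvalue of $\nabla F$,
\be \label{radial}
|F|\leq r\,|\nabla F| .
\ee
We assume that $H\in C^2(\R^2)$ is radial and bounded together with its first and
second derivatives. We write $\rho_g:=\int g\,dv$ and $\Gamma(x):=-x/|x|^3$, so
that $-\nabla U=\Gamma\ast\rho_f$ as a principal value.

Let $f_0\geq0$ be bounded and compactly supported. A \emph{compactly supported weak
solution} with datum $f_0$ is a weak-$\ast$ continuous map
$f:[0,\infty[\to L^\infty(\R^4)$ with $f\geq 0$ and $f(0)=f_0$ such that the
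supports of $f(t)$ are uniformly bounded on bounded time intervals,
$\|f(t)\|_q\leq\|f_0\|_q$ for $1\leq q\leq\infty$, and
(\ref{vlasov}), (\ref{poisson}) hold in the sense of distributions. Such a
solution has bounded density on bounded time intervals, and it conserves mass and
energy, cf.\ the appendix. Our main result is the following.

\begin{thm} \label{main}
Let $0<\alpha<1$, and let $f_\ast\in C^1_c(\R^4)$ be non-negative and axially
symmetric. Then every neighborhood of $f_\ast$ in $C^\alpha(\R^4)$ contains a
non-negative, axially symmetric, compactly supported function $f_0$, of class
$C^\infty$ on $\{x\neq0\}$, which is the datum of uncountably many axially
symmetric, compactly supported weak solutions. Among them are two whose force
fields do not agree on any interval $[0,t]$, $t>0$.
\end{thm}

The second theorem shows that the solution class is a natural one and that the
restriction on $\alpha$ is essentially necessary.

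\begin{thm} \label{exist}
Let $f_0\geq0$ be bounded, compactly supported, and axially symmetric.
\begin{itemize}
\item[(a)] There exists a global, axially symmetric, compactly supported weak
solution with datum $f_0$.
\item[(b)] If $f_0\in C^{1,\theta}$ for some $\theta>0$, then there is $t_0>0$
such that all compactly supported weak solutions with datum $f_0$ agree on
$[0,t_0]$.
\end{itemize}
\end{thm}

\noindent
{\bf Remark.} In Theorem~\ref{main} one can take $f_\ast=0$, so smallness does not
restore uniqueness. One can also take a smooth approximation of any bounded,
compactly supported, axially symmetric steady state, stable or not. For $H=0$ our
solutions also solve the system of \cite{FRS} with vanishing dark matter
component. We make no claim for a non-trivial dynamical halo, for data which are
exactly Lipschitz, or on the global regularity of smooth solutions.

\section{Preliminaries} \label{secprel}

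Fix a smooth function $\zeta$ with $\zeta=0$ on $[0,1/2]$ and $\zeta=1$ on
$[1,\infty[$, and let $\Gamma_\lambda(x):=\zeta(|x|/\lambda)\Gamma(x)$. These
kernels are odd with $|\nabla^j\Gamma_\lambda|\leq C_j|x|^{-2-j}$. By the
classical theory of singular integrals \cite{MB,St}, uniformly in $\lambda>0$,
\be \label{cz}
\|\Gamma_\lambda\ast g\|_q\leq C_q\|g\|_q,\qquad
\|\Gamma_\lambda\ast g\|_{C^\theta}\leq C_{\theta,R}\|g\|_{C^\theta},
\ee
where $1<q<\infty$, $0<\theta<1$, and in the second estimate $g$ is supported in a
ball of radius $R$. For $\epsilon\leq\lambda$ the Fourier transform of
$\Gamma_\epsilon-\Gamma_\lambda$ is bounded by $C\min(1,\lambda|\xi|)$, so that
\be \label{highpass}
\|(\Gamma_\epsilon-\Gamma_\lambda)\ast g\|_2\leq C\lambda^{1/4}\|g\|_{H^{1/4}} .
\ee
All solutions will be obtained as limits of solutions of the \emph{softened system}
\be \label{soft}
\partial_t f+v\cdot\nabla_x f+F\cdot\nabla_v f=0,\qquad
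F=\Gamma_\epsilon\ast\rho_f+H+G .
\ee
Here $\epsilon$ is a negative power of $2$, and the \emph{additional field} $G$ is
radial and continuous in $t$ with $\|G(t)\|_{C^2}\leq1$; we put $G(t)=G(0)$ for
$t<0$. Since the kernel is smooth, this system has unique global solutions which
depend continuously on the datum and on $G$, cf.\ \cite{Do}. Its characteristic
flow $Z=(X,V)$ preserves Lebesgue measure. If the datum is a sum of several terms,
then each term is transported by this flow, and we call the result a
\emph{component} of $f$.

We first bound the velocities uniformly in $\epsilon$. As in Batt's theorem
\cite{Ba}, the conservation of angular momentum limits the density. This does not
bound the force, and the small scales require an additional cancellation.

\begin{lem} \label{velocity}
For all $P_0,t_0>0$ there exists $P>0$, independent of $\epsilon$ and $G$, with
the following property. If $f$ solves (\ref{soft}) with a smooth, axially
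symmetric datum which satisfies $0\leq f(0)\leq P_0$ and is supported in
$D_0:=\{|x|,|v|\leq P_0\}$, then $|X|,|V|\leq P$ for $|t|\leq t_0$ along all
characteristics which start in $D_0$.
\end{lem}

\begin{proof}
By iteration and time reversal it suffices to bound $V$ for $0\leq t\leq1$. In
this proof $\lesssim$ hides constants which depend on $P_0$ and $H$, and $c$
denotes absolute constants. Let $Q<\infty$ be the maximum of $|V|$ over the times
and characteristics in question. We may assume that $Q\geq 2P_0+2$. Since
$|L|\leq P_0^2$ on the support of $f$,
\[
\rho_f(t,x)\lesssim Q^2(1+Q|x|)^{-1},\qquad
\|\Gamma_\epsilon\ast\rho_f\|_4\lesssim Q^2 .
\]
We write $\Gamma_\epsilon=\Gamma_1+\sum_\lambda\nabla\psi_\lambda$, where
$\lambda=1,1/2,\ldots,2\epsilon$,
$\nabla\psi_\lambda=\Gamma_{\lambda/2}-\Gamma_\lambda$, and $\psi_\lambda$ is
supported in $\{|x|\leq\lambda\}$ with $|\psi_\lambda|\lesssim\lambda^{-1}$. The
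field $\Gamma_1\ast\rho_f+H+G$ is bounded. The radial field
$F_\lambda:=\nabla\psi_\lambda\ast\rho_f$ is controlled by the mean of $\rho_f$
over a ball about $x$, so that $|F_\lambda(t,x)|\lesssim Q^2(1+Q|x|)^{-1}$.

There is a characteristic along which $|V|$ grows from $Q/2$ at some time $t_1$ to
$Q$. Since $V\in C^1$, there is an interval $J=[t_1,t_2]\subset[0,1]$ on which the
H\"older seminorm of $V$ with exponent $1/4$ equals $Q/4$. On $J$ the component of
$V$ in the direction of $V(t_1)$ is at least $Q/4$. For an interval $J'\subset J$
of length $\Delta$ this implies that
\be \label{first}
\int_{J'}|F_\lambda(t,X)|\,dt\lesssim\log(1+Q^2\Delta)\lesssim Q^{2/3}\Delta^{1/3}.
\ee
We claim that also
\be \label{second}
\left|\int_{J'}F_\lambda(t,X)\,dt\right|\lesssim Q^c\lambda^{1/16}.
\ee
If we sum the smaller of the two bounds over $\lambda$, we find that $V$ changes on
$J'$ by at most $CQ^{2/3}\Delta^{1/3}\log(2Q/\Delta)\lesssim Q^{3/4}\Delta^{1/4}$.
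Hence $Q/4\lesssim Q^{3/4}$, which is the assertion.

To prove (\ref{second}) we split $J'$ into at most $2\lambda^{-1/2}$ intervals $I$
of length at most $\lambda^{1/2}$, and we let $X_0,V_0$ be the values at the left
endpoint of $I$. The intervals with $|X_0|<\lambda^{1/4}$ have total length
$\lesssim\lambda^{1/4}$ and can be discarded. On any other interval let
$e:=X_0/|X_0|$. Then
\be \label{direction}
\bigl|\,y/|X_0|-e\,\bigr|\lesssim Q\lambda^{1/4}\quad
\mbox{for } t\in I,\ |y-X(t)|\leq\lambda .
\ee
Since $F_\lambda$ is radial, $|e^\perp\cdot F_\lambda(t,X)|\lesssim Q^3\lambda^{1/4}$.
For the other component let $\mu:=\lambda^{1/16}$ and $u:=(V_0-v)\cdot e$. We
choose a smooth function $\phi(v)$ with $u\phi=1$ for $|u|\geq\mu$,
$|\phi|\lesssim\mu^{-1}$, and $|\nabla\phi|\lesssim\mu^{-2}$. With $\psi_\lambda$
and $\nabla\psi_\lambda$ evaluated at $X(t)-y$,
\[
\frac{d}{dt}\iint\psi_\lambda\,\phi\,f\,dy\,dv
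=\iint\Bigl[(V-v)\cdot\nabla\psi_\lambda\,\phi
+\psi_\lambda\,F(t,y)\cdot\nabla\phi\Bigr]f\,dy\,dv .
\]
The integral on the left is $O(Q^c\lambda/\mu)$. The term with $F$ is
$O(Q^c\lambda^{1/2}/\mu^2)$, because $\|\psi_\lambda\|_{4/3}\lesssim\lambda^{1/2}$.
In the remaining term we split
\[
V-v=(V-V_0)+u\,e+\tilde u\,e^\perp,\qquad \tilde u:=(V_0-v)\cdot e^\perp .
\]
The first part contributes $O(Q^c\lambda^{1/8}/\mu)$ and the second one
$e\cdot F_\lambda(t,X)+O(Q\mu)$. In the third part we use (\ref{direction}) to
replace $e^\perp$ by $y^\perp/|X_0|$, at the cost of $O(Q^c\lambda^{1/4}/\mu)$. By
symmetry $(y^\perp\cdot\nabla_y+v^\perp\cdot\nabla_v)f=0$, and hence
\[
\frac{1}{|X_0|}\iint y^\perp\cdot\nabla\psi_\lambda\,\tilde u\phi\,f
=\frac{1}{|X_0|}\iint\psi_\lambda\,v^\perp\cdot\nabla_v(\tilde u\phi)\,f
=O(Q^c\lambda^{3/4}/\mu^2).
\]
Thus $|\int_I F_\lambda(t,X)\,dt|\lesssim Q^c\lambda^{1/2}\lambda^{1/16}$, and
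(\ref{second}) follows.
\end{proof}

\begin{lem} \label{average}
In the situation of Lemma~\ref{velocity} let $g$ be a component of $f$ with
$\supp g(0)\subset D_0$. Then
$\|\rho_g\|_{H^{1/4}(]0,t_0[\times\R^2)}\leq C\|g(0)\|_\infty$, where $C$ depends
only on $P_0$, $t_0$, and $H$.
\end{lem}

\begin{proof}
The averaging lemma of DiPerna and Lions \cite{DL}, \cite[Thm.~7.2]{Gl} says that
if $h,h_0,h_1\in L^2(\R^5)$ vanish for $|v|>P$ and
$(\partial_t+v\cdot\nabla_x)h=h_0+\mathrm{div}_v h_1$, then
$\|\rho_h\|_{H^{1/4}(\R^3)}\leq C_P(\|h\|_2+\|h_0\|_2+\|h_1\|_2)$. We apply this to
the product $h$ of $g$ and a cut-off in time, with $h_1=-Fh$. By
Lemma~\ref{velocity} and (\ref{cz}), $F$ is bounded in $L^2_{\mathrm{loc}}$.
\end{proof}

For functions on $\R^2$ which are concentrated at the scale $0<\ell<1/2$ we use
the norm
\[
\|g\|_{(\ell)}:=\sup_x\Bigl(1+\frac{|x|}{\ell}\Bigr)
\Bigl(|g(x)|+\sup_{0<|y-x|\leq\ell}
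\frac{\ell^\theta|g(x)-g(y)|}{|x-y|^\theta}\Bigr),
\]
where $0<\theta<1$ will be fixed below.

\begin{lem} \label{weighted}
The following estimates hold uniformly in $\lambda$.
\begin{itemize}
\item[(a)] If $g$ vanishes for $|x|>P$, then
$\|\Gamma_\lambda\ast g\|_{(\ell)}\leq C_{\theta,P}\log(1/\ell)\,\|g\|_{(\ell)}$.
\item[(b)] If $\|g\|_{(\ell)}\leq1$ and $\|g\|_\infty\leq\mu$ with
$\ell\leq\mu\leq1$, then
$\|\Gamma_\lambda\ast g\|_\infty\leq C_\theta\,\mu\log(1/\ell)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Given $x$ we split $g$ smoothly into a part supported in $|y-x|\leq4\ell$ and a
part supported in $|y-x|\geq3\ell$. To the first we apply (\ref{cz}) after
rescaling by $\ell$. At points within distance $\ell$ of $x$, the contribution of
the second part and $\ell$ times its gradient are bounded by
\[
C\|g\|_{(\ell)}\int_{|y-x|\geq3\ell,\ |y|\leq P}\frac{dy}{|x-y|^2(1+|y|/\ell)}
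\leq \frac{C\log(1/\ell)}{1+|x|/\ell}\,\|g\|_{(\ell)};
\]
here one treats $|y|\leq|x|/2$ and $|y|>|x|/2$ separately.

(b) Since the kernel is odd, the region $|x-y|\leq\ell\mu^{1/\theta}$ contributes
$O(\mu)$. The region $|x-y|\geq1$ contributes $O(\ell)$, because
$|g(y)|\leq\ell/|y|$. In between we use $|g|\leq\mu$.
\end{proof}

\section{The initial data} \label{secdata}

We fix $\alpha$ and $f_\ast$ as in Theorem~\ref{main}. We may assume that $f_\ast$
is smooth, strictly positive on $\{x=0,\ |v|\leq2\}$, and constant on
$\{|z|\leq c_0\}$ for some $0<c_0\leq1/2$. To achieve this we mollify, add a small
bump, and interpolate with the constant $f_\ast(0)$ by a cut-off at the scale
$c_0$. The last step changes $f_\ast$ by $O(c_0^{1-\alpha})$ in $C^\alpha$.

\smallskip
\noindent{\em Scales.}
We fix an integer $p\geq10/(1-\alpha)$ and put
\[
A:=1000p^2,\quad k:=20A,\quad \gamma:=\frac{1}{100k},\quad q:=1+\gamma .
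\]
Three more parameters are chosen, in this order: a large integer $N\geq10$, a small
number $\eta>0$, and a small number $\tau_0>0$. Let
\[
\theta:=\frac1N,\qquad \kappa:=\frac{A+p+\gamma(5p-4)}{(1-\gamma)(N+2)-2},
\]
and for $n\geq1$,
\[
\tau_n:=\tau_{n-1}^{1/(1-\gamma)},\quad \ell_n:=\tau_n^p,\quad a_n:=\tau_n^A,
\]
\[
T_n:=\tau_n^{-\gamma}=\frac{\tau_{n-1}}{\tau_n},\quad
K_n:=\tau_n^{-\kappa},\quad \delta_n:=K_n^{-N-2}.
\]
Stage $n$ has the time scale $\tau_n$ and the length scale $\ell_n$, and it ends at
$t_n:=(N+1)\tau_n$. Its ring has amplitude about $a_n$ and receives $N$ kicks, each
of which amplifies by the factor $K_n$. The difference to be amplified has size
$\delta_n$. \emph{Symbols without index refer to stage $n$.} The \emph{variables of
stage $n$} are $t/\tau$, $x/\ell$, $\tau v/\ell$; in these variables forces are
multiplied by $\tau^2/\ell$.

We use the stages $1\leq n\leq n_\ast$ and let $n_\ast\to\infty$ at the end. From
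now on the constants in $\lesssim$ and $O(\cdot)$ may depend on
$\alpha,f_\ast,H,N,\eta$, but not on $\tau_0$, $n$, $n_\ast$, $\epsilon$, or the
choice of the rings. The symbol $o(1)$ refers to $\tau_0\to0$, with the same
uniformity. For quantities of stage $m$ we write $X\prec Y$ if $X\lesssim K_m^cY$
with an absolute constant $c$. Only finitely many such $c$ occur, and $\kappa\to0$
as $N\to\infty$. We fix $N$ so large that all these powers, and also $K_m^6$, are at
most $T_m^{1/10}$. Note that $\log(1/\ell_m)\prec1$ and $\sum_m T_m^{-1/2}=o(1)$.

The definition of $\kappa$ says that
\be \label{match}
\delta_n=a_{n+1}\ell_{n+1}T_{n+1}^{4-5p}K_{n+1}^{-2}.
\ee
Together with $\kappa N\geq p$ and $2-2/q\leq2\gamma$ this gives
\be \label{rel1}
a_{n+1}\ell\,T_{n+1}^{-6p}\leq\delta\leq a_{n+1}\ell,\quad
a\ell\leq T^{2A}\delta,\quad (\tau/\ell)^{2-2/q}\leq T^{2p},\quad
\ell^{-\theta}+\delta^{-\theta}\prec1 .
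\ee
Since $(1-\gamma)^k\geq0.99$, we have $a_m\leq a^{0.99}$ and $T_m\geq T^{0.99}$ for
$m\geq n-k$. If $m\leq n-k$, we keep the first $3A+1$ and the last $11A$ factors of
$\tau_m/\tau_n=T_{m+1}\cdots T_n$ and obtain
\be \label{rel2}
\tau_n/\tau_m\leq T_m^{-3A-1}\,T_n^{-10A}\quad\mbox{for } m\leq n-k .
\ee

\smallskip
\noindent{\em The streams.}
Let $S$ be smooth, odd, and $1$-periodic, with $|S|\leq1/2$ and $S(y)=y$ for
$|y|\leq1/2-\eta$. Let $\zeta_0\in C_c^\infty(]1/4,\infty[)$ equal $1$ on
$[1/2,5N^2]$, and let $0\leq\beta_0\in C_c^\infty(]0,1[)$ have integral $1$. We
define
\[
\Phi(x):=-\frac{\zeta_0(r)}{K}\int_0^{Kr}S(y)\,dy,\qquad
\beta(t):=\sum_{i=1}^N K^2\beta_0\bigl(K^2(t-i)\bigr).
\]
The stream of stage $n$ is meant to generate the field
\[
M_n(t,x):=-\ell\tau^{-2}\beta(t/\tau)\,(\nabla\Phi)(x/\ell).
\]
It is supported in $\ell/4\leq r\leq C\ell$, $\tau\leq t\leq t_n$. In the variables
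of stage $n$ it equals $\beta(t)S(Kr)\,x/r$ for $1/2\leq r\leq5N^2$. We call the
time interval $[i,i+K^{-2}]$ the $i$-th \emph{kick}, and we put $M_{n_\ast+1}:=0$.
With $\chi\in C_c^\infty(]1,2[)$ such that $\int\chi(u)u\,du=1$ we define
\[
\varphi(b):=\frac{1}{8\pi^2}\frac{d^2}{db^2}\int_\R\Phi(b,x_2)\,dx_2,\qquad
s_n(x,v):=\frac{\ell}{\tau^2}\,\varphi\Bigl(\frac{L}{\ell|v|}\Bigr)\,
\beta\Bigl(-\frac{x\cdot v}{\tau|v|^2}\Bigr)\,\chi(|v|).
\]
On the support of $s_n$ we have $|L|\lesssim\ell$, $|x|\lesssim\tau$, and
$1\leq|v|\leq2$. Hence
\be \label{wform}
s_n(x,v)=\ell\tau^{-2}\,W(L/\ell,x/\tau,v)
\ee
for a function $W$ with $\|W\|_{C^2}\prec1$. By interpolation and (\ref{rel1}),
\be \label{sbounds}
\|s_n\|_\infty\prec\ell\tau^{-2},\qquad\|\nabla s_n\|_{C^\theta}\prec\tau^{-2}.
\ee

\begin{lem} \label{radon}
Let $\rho^0_n(t,x):=\int s_n(x-tv,v)\,dv$ and
\[
\rho^1_n(t,x):=\ell\tau^{-2}\beta(t/\tau)
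\int_{|\omega|=1}\varphi(x\wedge\omega/\ell)\,d\omega .
\]
Then $\Gamma\ast\rho_n^1=M_n$, $\|\nabla\rho_n^1\|_{(\ell)}\prec\tau^{-2}$, and
$\|\nabla(\rho_n^0-\rho_n^1)\|_\infty\prec\ell\tau^{-3}$.
\end{lem}

\begin{proof}
The function $\Phi$ is radial, and $u\mapsto\hat\Phi(u\omega)$ is the Fourier
transform of $b\mapsto\int\Phi(b,x_2)\,dx_2$. In polar coordinates,
\[
(-\Delta)^{1/2}\Phi(x)=\frac{1}{8\pi^2}\int_{|\omega|=1}\int_\R
u^2\hat\Phi(u\omega)e^{iux\cdot\omega}du\,d\omega
=-2\pi\int_{|\omega|=1}\varphi(x\cdot\omega)\,d\omega .
\]
Convolution with $1/|x|$ equals $2\pi(-\Delta)^{-1/2}$. So the density
$\int\varphi(x\wedge\omega)\,d\omega$ has the potential $\Phi$, which is the first
assertion. The directions for which $x\wedge\omega/\ell\in\supp\varphi$ form a set
of measure $\lesssim(1+|x|/\ell)^{-1}$, which gives the second one. Finally,
\[
\rho_n^0-\rho_n^1=\frac{\ell}{\tau^2}\iint
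\varphi\Bigl(\frac{x\wedge\omega}{\ell}\Bigr)
\Bigl[\beta\Bigl(\frac{t-x\cdot\omega/u}{\tau}\Bigr)
-\beta\Bigl(\frac t\tau\Bigr)\Bigr]\chi(u)u\,du\,d\omega ,
\]
and the $x$-gradient of the integrand is $\prec(1+|x|/\ell)/\tau$.
\end{proof}

\noindent{\em The rings.}
Let
\[
\mathcal B:=\{1\leq r\leq2,\ 2N\leq w\leq2N+1,\ |L|\leq1\},
\]
and let $\mathcal B_1$ be the set obtained by relaxing each of these bounds by
$1/10$. Let $d_\delta\geq0$ be a standard radial mollifier on $\R^4$ at the scale
$\delta$, and
\[
\mathcal U_n:=\{d_\delta\ast u\mid u\mbox{ measurable and axially symmetric},\
0\leq u\leq K\mathbf 1_{\mathcal B}\}.
\]
This set is convex and compact in the supremum norm. For $B_n\in\mathcal U_n$ we
have $\supp B_n\subset\mathcal B_1$, $0\leq B_n\leq K$, and
$\|\nabla B_n\|_{C^\theta}\prec1/\delta$. The ring of stage $n$ is
\[
b_n(x,v):=a\,B_n(x/\ell,\tau v/\ell).
\]
Until Section~\ref{secproof} the profiles $B_n\in\mathcal U_n$ are arbitrary. By
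(\ref{rel1}), $\|\nabla b_n\|_\infty\prec T^{2A}\ell^{-2}$. Interpolation and the
choice of $p$ and $A$ yield
\be \label{holder}
\|s_n\|_{C^\alpha}+\|b_n\|_{C^\alpha}
\prec\ell^{1-\alpha}\tau^{-2}+a^{1-\alpha}T^{2A}\ell^{-2},\quad\mbox{so}\quad
\|s_n\|_{C^\alpha}+\|b_n\|_{C^\alpha}\lesssim\tau_n .
\ee
We consider the datum
\be \label{datum}
f_\ast+\sum_{n=1}^{n_\ast}(s_n+b_n).
\ee
The streams change sign, but they are small and supported where $f_\ast$ is bounded
away from zero. Hence for small $\tau_0$ this datum is non-negative, also if some of
the rings are omitted, and Lemma~\ref{velocity} applies with fixed $P_0$ and $P$.

\smallskip
\noindent{\em The two solutions.}
Let $\lambda_n:=a_n^{1/8}$. We choose $\epsilon\leq\lambda_{n_\ast}$ so small that
\be \label{epschoice}
\|\Gamma_\epsilon\ast\nabla\rho_n^1-\nabla M_n\|_\infty\leq1
\quad\mbox{for all } t \mbox{ and all } n\leq n_\ast .
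\ee
Let $G_\ast$ be the field which in the variables of stage $n_\ast$ is given by
\[
\tfrac34\,\delta_{n_\ast}\min(t,N+1)^2\,\zeta_0(r)\,r^{-4}\,x/r .
\]
In the original variables $\|G_\ast(t)\|_{C^2}\leq\tau_{n_\ast}$. We denote by $f^-$
and $f^+$ the solutions of (\ref{soft}) with the datum (\ref{datum}) and the
additional fields $0$ and $G_\ast$, respectively. Their total fields are $F^\pm$ and
their flows $Z^\pm=(X^\pm,V^\pm)$. The component of $f^\pm$ with datum $g$ is
denoted by $g^\pm$.

\section{The reference solutions} \label{secref}

We fix $n\leq n_\ast$. The rings with $m\leq n-k$ hardly move before the time $t_n$,
and we can treat them together with the streams by Lipschitz estimates. Let
$\mathcal G_n$ consist of $f_\ast$, all streams $s_m$, and the rings $b_m$ with
$m\leq n-k$. Let $\bar f$ solve (\ref{soft}) with the datum
$\sum_{g\in\mathcal G_n}g$ and some additional field $G$. We denote its total field
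by $\bar F$, its components by $\bar g$, and
$\bar F_g:=\Gamma_\epsilon\ast\rho_{\bar g}$.

\begin{prop} \label{reference}
For $\tau_0$ small and $0\leq t\leq t_n$,
\begin{itemize}
\item[(a)] $|\nabla(\bar F-M_n-M_{n+1})|\leq T^{-1}\tau^{-2}$ for
$|x|\geq\ell_{n+1}/2$,
\item[(b)] $\tau\sum_{g\in\mathcal G_n}\sup_x\|\nabla_v\bar g(t,x,\cdot)\|_q
\lesssim T^{-10A}$.
\end{itemize}
\end{prop}

\begin{proof}
{\em Step 1.} We claim that with a suitable constant $C_\ast$,
\be \label{boot}
\|\nabla\bar F_{f_\ast}\|_{C^\theta}\leq C_\ast,\quad
\|\nabla\bar F_{s_m}\|_{(\ell_m)}\leq T_m^{1/2}\tau_m^{-2},\quad
\|\nabla\bar F_{b_m}\|_{(\ell_m)}\leq T_m^{3A}\tau_m^{-2}
\ee
on $[0,t_n]$, for the members of $\mathcal G_n$. The left hand sides are continuous
in $t$. We assume (\ref{boot}) on $[0,t]$ and derive it at time $t$ with the right
hand sides halved. The same estimates, with the identity in place of the flow, apply
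at $t=0$.

Let $h(x):=1+|x|^{-1/2}$. Since $(1+|x|/\ell_m)^{-1}\leq(\ell_m/|x|)^{1/2}$ and
$\sum_mT_m^{3A}\tau_m^{-2}\ell_m^{1/2-\theta}\lesssim1$, (\ref{boot}) implies that
\[
|\nabla\bar F(x)|\lesssim h(x),\qquad
|\nabla\bar F(x)-\nabla\bar F(y)|\lesssim(h(x)+h(y))\,|x-y|^\theta .
\]
By (\ref{radial}), $\bar F$ is bounded on bounded sets, so that points of such sets
move by $O(t)$ in phase space. Consider a characteristic through a point with
$c_0/2\leq|z|\leq3P$. Either it keeps the distance $c_0/8$ from $x=0$, or a fixed
component of its velocity stays above $c_0/8$. In both cases the integral of $h$
along it over $[0,t]$ is $O(t^{1/2})$. Let $\Psi$ map a point at time $t$ to its
initial point, and let $\Psi^0(x,v):=(x-tv,v)$. Gronwall's lemma, applied to the
variational equation and to the difference of two such equations, shows that
\be \label{psi}
\|\Psi-\Psi^0\|_{C^{1,\theta}(\{c_0/2\leq|z|\leq3P\})}\lesssim t^{1/2}=o(1).
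\ee
For $g=f_\ast$ and $g=s_m$ the gradient of $\bar g(t)=g\circ\Psi$ vanishes on
$\{|z|\leq3c_0/4\}$. Hence
$\|\nabla\bar g(t)\|_{C^\theta}\leq C\|\nabla g\|_{C^\theta}$, where $C$ does not
depend on $C_\ast$ if $\tau_0$ is small. With (\ref{cz}) this improves the first
bound in (\ref{boot}) if $C_\ast$ is large. On the support of $\bar s_m$ we have
$|L|\lesssim\ell_m$ and $|v|\leq3$, so that
\be \label{thin}
|\{v\mid(x,v)\in\supp\bar s_m(t)\}|\lesssim(1+|x|/\ell_m)^{-1}.
\ee
With (\ref{sbounds}) we obtain
$\|\nabla\rho_{\bar s_m}\|_{(\ell_m)}\prec\tau_m^{-2}$, and Lemma~\ref{weighted}(a)
improves the second bound.

For a ring with $m\leq n-k$ we use the variables of stage $m$, in which the time
interval has length $t_n/\tau_m=o(1)$. Consider a component of stage $j$, and write
its bound in (\ref{boot}) as $\Theta_j\tau_j^{-2}$. It contributes
\[
\lesssim\Theta_j\min(\tau_m/\tau_j,\tau_j/\tau_m)^2
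\]
to the $C^\theta$ norm of $\nabla\bar F$ on $\{1/2\leq r\leq3\}$; for $j>m$ this uses
the weight and $p(1-\theta)\geq4$. We multiply by $t_n/\tau_m$. If $j\leq n-k$, the
result is $\lesssim T_j^{3A}\tau_n/\tau_j\leq T_j^{-1}$ by (\ref{rel2}). If $j>n-k$,
the component is a stream, and the result is
$\lesssim T_j^{1/2}(\tau_j/\tau_m)^2\leq T_j^{-1}$. The contributions of $H$, $G$,
and $f_\ast$ are $O(\tau_m^2)$. In view of (\ref{radial}) the flow is therefore
$o(1)$-close to the identity in $C^{1,\theta}$ on a fixed neighborhood of
$\mathcal B_1$. Thus in the variables of stage $m$,
\be \label{ringbound}
\supp\bar b_m(t)\mbox{ stays bounded},\qquad
\|\nabla\bar b_m(t)\|_{C^\theta}\prec a_m/\delta_m .
\ee
In the original variables this gives
$\|\nabla\rho_{\bar b_m}\|_{(\ell_m)}\prec\tau_m^{-2}a_m\ell_m/\delta_m
\leq T_m^{2A}\tau_m^{-2}$, and Lemma~\ref{weighted}(a) improves the third bound.
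This proves (\ref{boot}).

\smallskip
{\em Step 2: Proof of (a).} Let $m\in\{n,n+1\}$, $m\leq n_\ast$. The points $\Psi(z)$
and $\Psi^0(z)$ have the same angular momentum. Their positions differ by $O(t^2)$
and their velocities by $O(t)$. If we differentiate (\ref{wform}) and use
(\ref{psi}), we find that
\[
|\nabla(s_m\circ\Psi-s_m\circ\Psi^0)|\prec\tau_m^{-2}\,(t^2/\tau_m+t^{1/2})
\lesssim\tau_m^{-2}\tau^{1/2}.
\]
By Lemma~\ref{radon} and Step 1, the function $\nabla(\rho_{\bar s_m}-\rho_m^1)$ is
$\prec\tau_m^{-2}\tau^{1/2}$ in the supremum norm and $\prec\tau_m^{-2}$ in the norm
$\|\cdot\|_{(\ell_m)}$. Lemma~\ref{weighted}(b) and (\ref{epschoice}) imply that
\[
\tau^2\|\nabla(\bar F_{s_m}-M_m)\|_\infty\lesssim T_{n+1}^3\tau^{1/2}=o(1)\,T^{-1}.
\]
For all other components we use (\ref{boot}). On $\{|x|\geq\ell_{n+1}/2\}$ their
contributions to $\tau^2|\nabla\bar F|$ are bounded as follows:
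\[
\begin{array}{ll}
T_m^{1/2}(\tau/\tau_m)^2\leq T_m^{-1/2}T^{-1} & \mbox{for } s_m,\ m\leq n-1,\\[1mm]
2T_m^{1/2}T_{n+1}^2(\tau_m/\tau_{n+1})^{p-2}\leq T_m^{-1}T^{-1}
& \mbox{for } s_m,\ m\geq n+2,\\[1mm]
T_m^{3A}(\tau/\tau_m)^2\leq T_m^{-1}T^{-1} & \mbox{for } b_m,\ m\leq n-k,
\end{array}
\]
and by $O(\tau^2)$ for $f_\ast$, $H$, and $G$. The sum is $o(1)\,T^{-1}$.

\smallskip
{\em Step 3: Proof of (b).} The term with $f_\ast$ is $O(\tau)$. Since $L$ is
conserved, (\ref{wform}) and (\ref{psi}) show that
$|\nabla_v\bar s_m|\prec\ell_m\tau_m^{-3}(1+|x|/\ell_m)$. By (\ref{thin}),
\[
\|\nabla_v\bar s_m(t,x,\cdot)\|_q\prec\ell_m^{1-\gamma}\tau_m^{-3}.
\]
So all streams together contribute $O(\tau)$, and $\tau\leq T^{-10A}$. For the rings,
(\ref{ringbound}) and (\ref{rel1}) give
\[
\|\nabla_v\bar b_m(t,x,\cdot)\|_q
\prec\frac{a_m}{\delta_m}\Bigl(\frac{\ell_m}{\tau_m}\Bigr)^{2/q-1}
\leq\frac{T_m^{2A+2p}}{\tau_m},
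\]
and the assertion follows from (\ref{rel2}).
\end{proof}

\section{The smoothed fields} \label{secsmooth}

For the rings with $m>n-k$ we use no derivative bounds. Instead we replace their
fields by smooth ones. Let
$F_m^\pm:=\Gamma_\epsilon\ast\rho_{b_m^\pm}$ for $m\leq n_\ast$, and
$F_{n_\ast+1}^+:=G_\ast$, $F_{n_\ast+1}^-:=0$. With $\lambda=\lambda_n=a^{1/8}$ let
\[
G_m^\pm:=\Gamma_\lambda\ast\rho_{b_m^\pm}\ \mbox{ for } m\leq n_\ast,\qquad
G^\pm_{n_\ast+1}:=F^\pm_{n_\ast+1}.
\]
For $n-k<m\leq\min(n+1,n_\ast)$ we have
$\|G_m^\pm\|_{C^2}\lesssim\lambda^{-4}a^{0.99}K_{n+1}=o(1)$. From now on the
\emph{reference solution of stage $n$} is the solution of Section~\ref{secref} with
\[
G:=\sum_{n-k<m<n}G_m^+ ;
\]
all such sums are restricted to $1\leq m\leq n_\ast+1$. The \emph{smoothed fields}
of stage $n$ and the remainders are
\[
\hat F^\pm:=\bar F+G_n^\pm+G_{n+1}^\pm,\qquad R^\pm:=F^\pm-\hat F^\pm .
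\]
We measure fields by
\[
\nn{F}:=\tau\ell^{-1-2/q}\int_0^{t_n}\|F(t)\|_q\,dt ,
\]
which is the norm of $L^1(0,N+1;L^q(\R^2))$ in the variables of stage $n$. The factor
in front of the integral lies between $1$ and $\ell^{-3}$.

\begin{prop} \label{remainder}
$\nn{R^\pm}\lesssim T^{-2}\delta$, and
$D:=\nn{F^+-\bar F}+\nn{F^--\bar F}\lesssim a$.
\end{prop}

\begin{proof}
We have $R^\pm=R_1+R_2+R_3+R_4$ with
\[
R_1:=\sum_{m\geq n+2}F_m^\pm,\qquad
R_2:=\sum_{n-k<m\leq n+1}(F_m^\pm-G_m^\pm),
\]
\[
R_3:=\sum_{g\in\mathcal G_n}\Gamma_\epsilon\ast\rho_{g^\pm-\bar g},\qquad
R_4:=\sum_{n-k<m<n}(G_m^\pm-G_m^+).
\]
Since velocities are bounded,
$\|\rho_{b_m^\pm}\|_q\lesssim\|b_m\|_q\lesssim a_mK_m(\ell^4\tau^{-2})^{1/q}$ for
$m\geq n$. Because $\delta_{n_\ast}\leq a_{n_\ast+1}\ell_{n_\ast}$, the norm
$\|G_\ast\|_q$ obeys this bound with $m=n_\ast+1$. By (\ref{cz}) and (\ref{rel1}),
\[
\nn{F_m^\pm}+\nn{G_m^\pm}\lesssim a_mK_m\,\ell\,(\tau/\ell)^{2-2/q}
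\leq a_mK_m\,\ell\,T^{2p}\quad\mbox{for } m\geq n .
\]
Using (\ref{rel1}) again we conclude that
\be \label{dbound}
\nn{R_1}\lesssim T_{n+1}^{8p+1-A}\delta\leq T^{-2}\delta,\qquad
D\lesssim\nn{R^+}+\nn{R^-}+T^{3A}\delta .
\ee
The field $R_2$ has bounded support and $q\leq2$. By (\ref{highpass}) and
Lemma~\ref{average},
\[
\nn{R_2}\lesssim\ell^{-3}\lambda^{1/4}a^{0.99}K_{n+1}
\leq\ell^{-3}a^{1.02}K_{n+1}\leq a\ell\,T^{-2A-2}\leq T^{-2}\delta .
\]
For $g\in\mathcal G_n$ the difference $g^\pm-\bar g$ vanishes initially and satisfies
\[
(\partial_t+v\cdot\nabla_x+F^\pm\cdot\nabla_v)(g^\pm-\bar g)
=-(F^\pm-\bar F)\cdot\nabla_v\bar g .
\]
We estimate it in $L^q(\R^4)$ along the flow $Z^\pm$. By
Proposition~\ref{reference}(b) and (\ref{cz}), $\nn{R_3}\lesssim T^{-10A}D$.

To estimate $R_4$ we put
\be \label{idef}
I^\pm(z):=\int_0^{t_n}|F^\pm-\bar F|(t,X^\pm(t,z))\,dt,\quad\mbox{so that}\quad
\int_{D_0}I^\pm\,dz\lesssim D ;
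\ee
this holds because the flow preserves measure and keeps $D_0$ in a bounded set. Let
$n-k<m<n$ and $z\in\supp b_m$. On $\{r\geq\ell_m/2\}$ the fields $M_n$ and $M_{n+1}$
vanish, so that $|\nabla\bar F|\leq T^{-1}\tau^{-2}$ there. By (\ref{radial}) the
characteristic $\bar X(t,z)$ of $\bar F$ moves by $O(\ell_m/T)$ on $[0,t_n]$ and
stays well inside this region. If $I^\pm(z)\leq\ell$, Gronwall's lemma gives
$|X^\pm-\bar X|\lesssim I^\pm(z)$. Otherwise we use $|X^\pm-\bar X|\leq2P$. In both
cases $|X^\pm-\bar X|\lesssim I^\pm/\ell$. Since
$\|\nabla\Gamma_\lambda\|_q\lesssim\lambda^{-3}$,
\[
\|G_m^+-G_m^-\|_q\lesssim\lambda^{-3}\int b_m|X^+-X^-|\,dz
\lesssim\lambda^{-3}a^{0.99}K\ell^{-1}D .
\]
Hence $\nn{R_4}\lesssim a^{1/2}D\leq T^{-10A}D$.

Altogether $\nn{R^\pm}\lesssim T^{-2}\delta+T^{-10A}D$. All these quantities are
finite, and (\ref{dbound}) yields $\nn{R^\pm}\lesssim T^{-2}\delta$ and
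$D\lesssim T^{3A}\delta\leq a$.
\end{proof}

\section{Amplification and transfer} \label{secamp}

In this section we use the variables of stage $n$ unless stated otherwise, and
$0\leq t\leq N+1$. By Proposition~\ref{reference}(a),
\be \label{hatf}
\hat F^\pm=-\beta\nabla\Phi+E^\pm,\qquad
|\nabla E^\pm|\leq2/T\ \mbox{ for } r\geq1/2 .
\ee
Let $\hat Z^\pm=(\hat X^\pm,\hat V^\pm)$ be the flow of $\hat F^\pm$ and
$\hat r^\pm:=|\hat X^\pm|$. Let $j(s,t)$ be the number of kicks which meet $]s,t[$
and $j(t):=j(0,t)$, so that $j(s)+j(s,t)\leq j(t)+1$. On $\{r\geq1/2\}$ the fields
$\hat F^\pm$ have the Lipschitz constant $C(1+K\beta)$. If
$|\ddot\xi|\leq C(1+K\beta)|\xi|+g$, then
\be \label{gronwall}
|\xi(t)|+|\dot\xi(t)|\lesssim K^{j(t)}\bigl(|\xi(0)|+|\dot\xi(0)|\bigr)
+\int_0^tK^{j(s,t)}g(s)\,ds .
\ee
Indeed, a kick has length $K^{-2}$, and $K\beta$ has integral $K$ over it. So a kick
enlarges $|\xi|+|\dot\xi|$ by a factor $O(K)$, and an interval between kicks by a
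factor $O(1)$. We also define
\[
\Omega:=\{1/2\leq r\leq5N^2,\ |v|\leq4N\},\qquad
J_n^\pm(z):=\int_0^{N+1}|R^\pm(t,X^\pm)|\,\mathbf 1_\Omega(Z^\pm)\,dt .
\]

\begin{lem} \label{orbits}
For $z\in\mathcal B_1$ the orbits $\hat Z^\pm(t,z)$ stay in $\Omega$ and satisfy
\be \label{confined}
N\leq w\leq3N,\qquad 0.9+Nt\leq r\leq4N^2 .
\ee
If $J_n^\pm(z)\leq1$, then the same holds for $Z^\pm(t,z)$, and
$|Z^\pm-\hat Z^\pm|(t,z)\lesssim K^{j(t)}J_n^\pm(z)$. Moreover,
$\int_{\mathcal B_1}J_n^\pm\,dz\lesssim T^{-2}\delta$.
\end{lem}

\begin{proof}
We have $\dot r=w$, and $\dot w$ is the sum of $L^2/r^3$ and the radial force. As
long as (\ref{confined}) holds, the kicks change $w$ by at most $N/2$, the
centrifugal term by at most $1$, the field $E^\pm$ by $o(1)$, and $R^\pm$ by at most
$J_n^\pm$. Hence (\ref{confined}) persists. The comparison follows from
(\ref{gronwall}). Since $Z^\pm$ preserves measure and $\Omega$ is bounded,
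$\int J_n^\pm dz\lesssim\nn{R^\pm}$.
\end{proof}

We say that \emph{stage $n$ receives the signal} if for some $\sigma\in\{-1,1\}$,
\be \label{signal}
\Bigl|(G_{n+1}^+-G_{n+1}^-)\cdot\frac xr-\frac34\,\sigma\delta\,\frac{t^2}{r^4}\Bigr|
\leq T^{-1/2}\delta\quad\mbox{for } 0\leq t\leq N+1,\ \frac12\leq r\leq5N^2 .
\ee
By the definition of $G_\ast$, stage $n_\ast$ receives the signal.

The signal is amplified for those stars which meet every kick on a linear piece of
the sawtooth. To select them let $\chi_\eta:\R\to[0,1]$ be continuous and
$1$-periodic, with $\chi_\eta(y)=1$ for $|y|\leq1/2-3\eta$ and $\chi_\eta(y)=0$ for
$1/2-2\eta\leq|y|\leq1/2$. We put
\[
u_n(z):=\mathbf 1_{\mathcal B}(z)\prod_{i=1}^N\chi_\eta\bigl(K\hat r^+(i,z)\bigr),
\]
\[
Q_n(B):=\int B(z)\bigl(|\hat V^+|^2-|\hat V^-|^2\bigr)(N+1,z)\,dz .
\]
The set $\{z\in\Omega\mid\chi_\eta(Kr)<1\}$ has measure at most $C_N\eta$, where
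$C_N$ depends only on $N$, and $\hat Z^+$ preserves measure. We now fix $\eta$ so
small that $NC_N\eta\leq|\mathcal B|/2$. Then
\be \label{many}
\int u_n\,dz\geq|\mathcal B|/2 .
\ee
To tell solutions apart we use the functional
\[
\mathcal J_n(F):=\int_0^1\int_{1\leq r\leq2}F\cdot\frac xr\,dx\,dt .
\]

\begin{prop} \label{amplify}
If stage $n$ receives the signal, then
\[
|Q_n(d_\delta\ast u_n)|\geq K^{-3},\qquad|\mathcal J_n(F^+-F^-)|\geq\delta/2 .
\]
\end{prop}

\begin{proof}
{\em Upper bounds.} Let $\Delta(t):=\sup_{\mathcal B_1}|\hat Z^+-\hat Z^-|(t)$. By
Lemma~\ref{velocity} we always have $|X^\pm|\lesssim1/\ell$. We use this where
$J_n^\pm>1$ and Lemma~\ref{orbits} elsewhere to find that
\[
\int_{\mathcal B_1}|X^+-X^-|\,dz\lesssim\ell^{-1}K^{j(t)}\delta+\Delta(t).
\]
Since $|\nabla\Gamma_\lambda|\lesssim\lambda^{-3}$, rescaling gives
\be \label{own}
|G_n^+-G_n^-|\lesssim\lambda^{-3}aK\ell^4\int_{\mathcal B_1}|X^+-X^-|\,dz
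\lesssim a^{1/2}\bigl(K^{j(t)}\delta+\Delta(t)\bigr).
\ee
On the annulus in (\ref{signal}), $|G_{n+1}^+-G_{n+1}^-|\lesssim\delta$. Therefore
(\ref{gronwall}) implies that
\[
K^{-j(t)}\Delta(t)\lesssim\delta+a^{1/2}K\Bigl(\delta+\sup_sK^{-j(s)}\Delta(s)\Bigr).
\]
Since $a^{1/2}K=o(1)$, we conclude from this and (\ref{own}) that
\be \label{upper}
\Delta(t)\lesssim K^{j(t)}\delta\leq K^{-2},\qquad
|G_n^+-G_n^-|=o(1)\,K^{j(t)}\delta .
\ee
For $t\leq1$ we have $j(t)=0$. By (\ref{signal}), (\ref{upper}), and
Proposition~\ref{remainder},
\[
\mathcal J_n(F^+-F^-)=\sigma\delta\,\bigl(3\pi/16+o(1)\bigr),
\]
which proves the second assertion.

\smallskip
{\em Lower bound.} Let $z$ be a point where $d_\delta\ast u_n>0$. It lies within
distance $\delta$ of a point $z'$ with $u_n(z')>0$. By (\ref{gronwall}),
(\ref{confined}), and (\ref{upper}), during the $i$-th kick both
$K\hat r^\pm(t,z)$ stay within $O(1/K)$ of $K\hat r^+(i,z')$. Hence they lie in one
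interval on which $S'=1$. The difference $y:=\hat r^+(\cdot,z)-\hat r^-(\cdot,z)$
therefore solves
\[
\ddot y=(K\beta-c)\,y+e,\qquad y(0)=\dot y(0)=0 .
\]
Here $e(t)$ is the radial component of $\hat F^+-\hat F^-$ at $\hat X^-$. The
coefficient $c(t)$ comes from the centrifugal term and from $E^+$ in (\ref{hatf}), so
that
\[
|c(t)|\leq4(0.9+Nt)^{-4}+2/T,\qquad\int_0^{N+1}t\,|c(t)|\,dt\leq1/10 .
\]
Consequently the solution of $\ddot Y+cY=0$ with $Y(s)=0$, $\dot Y(s)=1$ satisfies
\be \label{green}
1/2\leq\dot Y(t)\leq3/2\quad\mbox{for } s\leq t\leq N+1 .
\ee
On $[0,1]$ we have $\sigma e=\delta\,(\frac34t^2(\hat r^-)^{-4}+o(1))$. Duhamel's
formula and (\ref{green}) give $\sigma y(1)\gtrsim\delta$.

Assume that $\sigma y(i)\gtrsim K^{i-1}\delta$ for some $1\leq i\leq N$. By
(\ref{upper}), $y=(1+o(1))\,y(i)$ during the $i$-th kick, and
$\dot y(i)=O(K^{i-1}\delta)$. On $[i,i+1]$ we have $e=o(1)K^i\delta$. Hence
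$\dot y=(1+o(1))\,Ky(i)$ at the end of the kick, while $y=o(1)Ky(i)$. By
(\ref{green}), both $y(i+1)$ and $\dot y(i+1)$ lie between $\frac13Ky(i)$ and
$2Ky(i)$. After $N$ steps,
\[
\sigma\dot y(N+1)\gtrsim K^N\delta=K^{-2},\qquad|y(N+1)|\leq6\,|\dot y(N+1)| .
\]
Now $|v|^2=w^2+L^2/r^2$, and at time $N+1$ we have $w\geq N$ and $r\geq N^2$. Thus
\[
\sigma\bigl(|\hat V^+|^2-|\hat V^-|^2\bigr)(N+1,z)
\geq(2N-1)\,\sigma\dot y(N+1)\gtrsim K^{-2}.
\]
With (\ref{many}) this gives the first assertion for small $\tau_0$.
\end{proof}

After its last kick a ring expands almost freely. Its kinetic energy then
determines its quadrupole moment, which is felt by the next larger ring.

\begin{prop} \label{transfer}
If $n<n_\ast$ and $|Q_{n+1}(B_{n+1})|=K_{n+1}^{-2}$, then stage $n$ receives the
signal.
\end{prop}

\begin{proof}
We describe the orbits $Z^\pm$ of the ring $b_{n+1}$ in the variables of stage
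$n+1$. Let $\mathcal E$ be the set of those $z\in\mathcal B_1$ for which, for at
least one sign, $J_{n+1}^\pm>1$ or $I^\pm>\ell_{n+1}$. Here $I^\pm$ is the quantity
(\ref{idef}) of stage $n$, taken in the original variables. The set $\mathcal E$ is
invariant under rotations. By Lemma~\ref{orbits}, (\ref{idef}), and
Proposition~\ref{remainder},
\[
|\mathcal E|\lesssim\delta_{n+1}+a\,\ell_{n+1}^{-5}\lesssim a^{1/2}.
\]
Let $z\in\mathcal B_1\setminus\mathcal E$. Up to time $N+1$ the orbits $Z^\pm$ obey
(\ref{confined}). Let $V_1^\pm:=V^\pm(N+1,z)$. Stage $n$ ends at time
$(N+1)T_{n+1}$. After time $N+1$ the field $M_{n+1}$ vanishes, and $M_n$ vanishes for
$r\leq T_{n+1}^p/4$. By Proposition~\ref{reference}(a) and (\ref{radial}) the
reference field of stage $n$ then satisfies
\[
|\bar F|\leq T^{-1}T_{n+1}^{-2}\,r\quad\mbox{for } 1/2\leq r\leq T_{n+1}^p/4 .
\]
The field $F^\pm-\bar F$ changes the velocity by at most $\tau_{n+1}$. As long as
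$|V^\pm-V_1^\pm|\leq1$, we have $N^2\leq r\lesssim T_{n+1}$. It follows that
$V^\pm=V_1^\pm+O(1/T)$ from time $N+1$ until the end of stage $n$, and
\be \label{flight}
|X^\pm(T_{n+1}t,z)|^2=T_{n+1}^2\bigl(t^2|V_1^\pm|^2+O(1/T)\bigr),\quad
0\leq t\leq N+1 .
\ee
By Lemma~\ref{orbits} and the bound on $|\mathcal E|$,
\be \label{qtrue}
\int_{\mathcal B_1\setminus\mathcal E}B_{n+1}\bigl(|V_1^+|^2-|V_1^-|^2\bigr)dz
=Q_{n+1}(B_{n+1})+O(1/T).
\ee
With $t$ and $x$ in the variables of stage $n$,
\[
G_{n+1}^\pm(t,x)=\mu\int B_{n+1}(z)\,
\Gamma_{\lambda/\ell}\bigl(x-T_{n+1}^{-p}X^\pm(T_{n+1}t,z)\bigr)\,dz,
\]
where $\mu:=a_{n+1}\ell_{n+1}T_{n+1}^{2-3p}$. By (\ref{match}),
$\mu T_{n+1}^{2-2p}=\delta K_{n+1}^2$. The set $\mathcal E$ contributes
$O(\mu K_{n+1}\lambda^{-2}a^{1/2})=O(\delta/T)$. For $r\geq1/2$ and
$z\notin\mathcal E$ the kernel equals $\Gamma$, and we may average over rotations of
$z$. The radial force of a unit mass which is spread uniformly over a circle of small
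radius $r_1$ is
\[
-r^{-2}-\tfrac34\,r_1^2\,r^{-4}+O(r_1^4).
\]
We use this with $r_1=T_{n+1}^{-p}|X^\pm|\lesssim T_{n+1}^{1-p}$. The terms $r^{-2}$
cancel in the difference, and by (\ref{flight}) and (\ref{qtrue}),
\[
(G_{n+1}^+-G_{n+1}^-)\cdot\frac xr
=-\frac34\,\delta K_{n+1}^2\,Q_{n+1}(B_{n+1})\,\frac{t^2}{r^4}
+O\bigl(\delta K_{n+1}^3/T\bigr).
\]
Since $K_{n+1}^3\leq K^6\leq T^{1/10}$, this implies (\ref{signal}) for small
$\tau_0$.
\end{proof}

\section{Proof of Theorem~\ref{main}} \label{secproof}

We fix $\tau_0$ so small that all previous statements hold and that, by
(\ref{holder}), all data of the form (\ref{datum}), also with $n_\ast=\infty$, lie in
the given neighborhood of $f_\ast$.

The weights $u_n$ depend on the solutions and hence on the rings. We therefore
choose the rings by a fixed point argument. Let $n_\ast\geq2$. To
$(B_1,\ldots,B_{n_\ast})\in\mathcal U_1\times\cdots\times\mathcal U_{n_\ast}$ we
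assign the new profiles
\[
B_n^{\mathrm{new}}:=
\frac{K_n^{-2}}{\max\bigl(|Q_n(d_{\delta_n}\ast u_n)|,\,K_n^{-3}\bigr)}\;
d_{\delta_n}\ast u_n .
\]
The factor is at most $K_n$, and $u_n$ is axially symmetric, so that
$B_n^{\mathrm{new}}\in\mathcal U_n$. Since $\epsilon$ is fixed, the solutions
$f^\pm$, the reference solutions, the smoothed flows, and hence the new profiles
depend continuously on the old ones. By Schauder's theorem there is a fixed point.

We consider the datum (\ref{datum}) for this fixed point. Stage $n_\ast$ receives the
signal. If a stage $n>1$ receives it, then Proposition~\ref{amplify} and the fixed
point property show that $|Q_n(B_n)|=K_n^{-2}$, and by Proposition~\ref{transfer}
stage $n-1$ receives it as well. Hence all stages do, and
\be \label{gap}
|\mathcal J_n(F^+-F^-)|\geq\delta_n/2\quad\mbox{for } 1\leq n\leq n_\ast .
\ee

Now let $n_\ast\to\infty$. Then $\epsilon\to0$, and $G_\ast\to0$ uniformly. Along a
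subsequence each profile $B_n$ converges in $\mathcal U_n$. By (\ref{holder}) the data
converge uniformly to a function
\[
f_0=f_\ast+\sum_{n=1}^\infty(s_n+b_n)
\]
in the given neighborhood of $f_\ast$. It is non-negative, axially symmetric, and
compactly supported. It is smooth for $x\neq0$, where the sum is locally finite. By
Lemma~\ref{compact} in the appendix, along a further subsequence $f^+$ and $f^-$
converge to compactly supported weak solutions with the datum $f_0$, and their total
fields converge in $L^2_{\mathrm{loc}}$ to the fields $F^\pm_\infty$ of the limits.
Hence (\ref{gap}) holds for $F^\pm_\infty$ and every $n$. The functional
$\mathcal J_n$ involves only times up to $\tau_n$, and $\tau_n\to0$. So the two fields
do not agree on any interval $[0,t]$.

Finally let $0\leq y\leq\delta_1/2$. For each $n_\ast$ in the subsequence we solve
(\ref{soft}) with the same datum as before and the additional field $\nu G_\ast$,
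$0\leq\nu\leq1$, and we call the total field $F^\nu$. By (\ref{gap}) and continuity
there is a $\nu$ with $|\mathcal J_1(F^\nu-F^-)|=y$. Lemma~\ref{compact} yields a
solution with the datum $f_0$ whose field $F$ satisfies
$|\mathcal J_1(F-F^-_\infty)|=y$. Different values of $y$ give different solutions,
and Theorem~\ref{main} is proved. \qed

\section{Appendix: Facts on weak solutions}

The arguments collected here are standard once Lemma~\ref{velocity} is available.

\smallskip
\noindent{\em Compactness and existence.}

\begin{lem} \label{compact}
Let $f_j$ solve (\ref{soft}) with $\epsilon_j\to0$ and with additional fields which
tend to zero uniformly. Assume that the data satisfy the hypotheses of
Lemma~\ref{velocity} with a fixed $P_0$ and converge to $f_0$ in $L^1$. Then a
subsequence converges, weak-$\ast$ for each $t$, to an axially symmetric, compactly
supported weak solution $f$ with datum $f_0$, and
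$\Gamma_{\epsilon_j}\ast\rho_{f_j}\to\Gamma\ast\rho_f$ in $L^2([0,t_0]\times\R^2)$ for
every $t_0$.
\end{lem}

\begin{proof}
On $[0,t_0]$ the functions $f_j$ and their supports are uniformly bounded, and the
self-consistent fields are bounded in $L^\infty(0,t_0;L^2)$. By the equation, the
$f_j$ are equicontinuous in $t$ with values in the distributions. Hence a diagonal
subsequence converges weak-$\ast$ for each $t$. The bounds on the supports, the
symmetry, and the inequalities for the $L^q$ norms pass to the limit, the case
$q=\infty$ by letting $q\to\infty$. By Lemma~\ref{average} the densities converge
strongly in $L^2$, and by (\ref{cz}) so do the fields. We can therefore pass to the
limit in the equation.
\end{proof}

Applied to mollifications of $f_0$, this lemma proves Theorem~\ref{exist}(a).

\smallskip
\noindent{\em Conservation laws.}\\
Let $f$ be a compactly supported weak solution, $j:=\int vf\,dv$, and
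$H=-\nabla U_H$. Testing the equation shows that
$\partial_t\rho_f+\mathrm{div}\,j=0$, so that the mass is conserved, and that
\[
\frac{d}{dt}\iint\Bigl(\frac12|v|^2+U_H\Bigr)f\,dv\,dx
=\int(\Gamma\ast\rho_f)\cdot j\,dx .
\]
We have $\Gamma_\lambda=\nabla k_\lambda$ with a smooth, even function $k_\lambda$
which equals $1/|x|$ for $|x|\geq\lambda$. By the continuity equation,
\[
\frac{d}{dt}\,\frac12\int(k_\lambda\ast\rho_f)\,\rho_f\,dx
=\int(\Gamma_\lambda\ast\rho_f)\cdot j\,dx .
\]
Since $\rho_f$ and $j$ are bounded with bounded support, we can let $\lambda\to0$.
Hence the energy $\iint(\frac12|v|^2+U_H+\frac12U)f\,dv\,dx$ is constant.

\smallskip
\noindent{\em Proof of Theorem~\ref{exist}(b).}\\
We may assume that $\theta<1$. Consider (\ref{soft}) with $G=0$ and the datum $f_0$.
As long as $t\leq1$ and $\int_0^t\|F\|_{C^{1,\theta}}ds\leq1$, the support and the
$C^{1,\theta}$ norm of the solution are bounded independently of $\epsilon$, and by
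(\ref{cz}) so is $\|F\|_{C^{1,\theta}}$. These bounds therefore hold on an interval
$[0,t_0]$ which does not depend on $\epsilon$. In the limit we obtain a compactly
supported, Lipschitz continuous solution $g$ of (\ref{vlasov}), (\ref{poisson}) on
$[0,t_0]$ with $\|g(t)\|_2=\|f_0\|_2$. If $f$ is any compactly supported weak solution
with the same datum, we use $g$ as a test function and find that
\[
\frac{d}{dt}\iint fg=\iint f\,(\Gamma\ast\rho_{f-g})\cdot\nabla_vg
=\iint(f-g)\,(\Gamma\ast\rho_{f-g})\cdot\nabla_vg .
\]
Since $\|f(t)\|_2\leq\|f_0\|_2$, this gives
$\|f(t)-g(t)\|_2^2\leq C\int_0^t\|f(s)-g(s)\|_2^2\,ds$, and $f=g$ on $[0,t_0]$. \qed

\begin{thebibliography}{99}

\bibitem{Ba}
J.~Batt, Global symmetric solutions of the initial value problem of stellar
dynamics. {\em J.\ Differential Equations} {\bf 25} (1977), 342--364.

\bibitem{BT}
J.~Binney, S.~Tremaine, {\em Galactic Dynamics}. Princeton University Press, 1987.

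\bibitem{Ch}
B.~V.~Chirikov, A universal instability of many-dimensional oscillator systems.
{\em Phys.\ Rep.} {\bf 52} (1979), 263--379.

\bibitem{Cho}
H.~Choi, Nonuniqueness of solutions to 2D incompressible Euler equations with
unbounded vorticity. arXiv:2610.37653.

\bibitem{CJ}
Y.-P.~Choi, I.-J.~Jeong, Well-posedness and singularity formation for Vlasov--Riesz
system. arXiv:2201.12988.

\bibitem{Di}
S.~Dietz, {\em Flache L\"osungen des Vlasov-Poisson-Systems}. Dissertation,
LMU M\"unchen, 2002.

\bibitem{DL}
R.~J.~DiPerna, P.-L.~Lions, Global weak solutions of Vlasov-Maxwell systems.
{\em Comm.\ Pure Appl.\ Math.} {\bf 42} (1989), 729--757.

\bibitem{Do}
R.~L.~Dobrushin, Vlasov equations. {\em Funct.\ Anal.\ Appl.} {\bf 13} (1979),
115--123.

\bibitem{FR}
R.~Fi\v rt, G.~Rein, Stability of disk-like galaxies---Part I: Stability via
reduction. arXiv:math-ph/0605070.

\bibitem{FRS}
R.~Fi\v rt, G.~Rein, M.~Seehafer, Flat galaxies with dark matter halos---existence
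and stability. arXiv:0806.2065.

\bibitem{Gl}
R.~T.~Glassey, {\em The Cauchy Problem in Kinetic Theory}. SIAM, 1996.

\bibitem{HQSZ}
T.~Y.~Hou, X.~Qin, P.~Song, W.~Zhang, Nonuniqueness of the 2D Euler evolutions with
$L^1\cap L^p$ vorticity. arXiv:2610.40553.

\bibitem{HWX}
F.~Huang, J.~Wu, H.~Xiong, Sharp nonuniqueness for the three-dimensional
Vlasov--Poisson system. arXiv:2612.09784.

\bibitem{Ia}
M.~Iacobelli, Non-uniqueness for the forced one-dimensional Vlasov-Poisson equation.
arXiv:2610.31629.

\bibitem{LP}
P.-L.~Lions, B.~Perthame, Propagation of moments and regularity for the
3-dimensional Vlasov-Poisson system. {\em Invent.\ Math.} {\bf 105} (1991), 415--430.

\bibitem{Lo}
G.~Loeper, Uniqueness of the solution to the Vlasov-Poisson system with bounded
density. {\em J.\ Math.\ Pures Appl.} {\bf 86} (2006), 68--79.

\bibitem{MB}
A.~J.~Majda, A.~L.~Bertozzi, {\em Vorticity and Incompressible Flow}. Cambridge
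University Press, 2002.

\bibitem{Mi}
E.~Miot, A uniqueness criterion for unbounded solutions to the Vlasov-Poisson system.
{\em Comm.\ Math.\ Phys.} {\bf 346} (2016), 469--482.

\bibitem{Pf}
K.~Pfaffelmoser, Global classical solutions of the Vlasov-Poisson system in three
dimensions for general initial data. {\em J.\ Differential Equations} {\bf 95} (1992),
281--303.

\bibitem{Re}
G.~Rein, Flat steady states in stellar dynamics---existence and stability.
{\em Comm.\ Math.\ Phys.} {\bf 205} (1999), 229--247.

\bibitem{Ro}
R.~Robert, Unicit\'e de la solution faible \`a support compact de l'\'equation de
Vlasov-Poisson. {\em C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ I Math.} {\bf 324} (1997),
873--877.

\bibitem{St}
E.~M.~Stein, {\em Singular Integrals and Differentiability Properties of Functions}.
Princeton University Press, 1970.

\bibitem{Vi}
M.~Vishik, Instability and non-uniqueness in the Cauchy problem for the Euler
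equations of an ideal incompressible fluid, Parts I and II.
arXiv:1805.09426, arXiv:1805.09440.

\end{thebibliography}
\end{document}
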